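\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BR}{\bar{\mathbb{R}}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp bidual conditions for maximality and for the
Br\o nsted-Rockafellar property of monotone operators representable by
convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A closed convex function on $X\times X^*$ lying above the duality
  product is known to represent a maximal monotone operator if its
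  conjugate lies above the duality product of $X^*\times X^{**}$. We let
  the second inequality fail by $\omega(\dist(x^{**},X))$. We determine
  exactly the nondecreasing functions $\omega$ for which maximality
  survives, and those for which the strict Br\o nsted-Rockafellar
  property survives. The answers are the same in all non-reflexive Banach
  spaces. Our construction also shows that every non-reflexive Banach
  space carries a maximal monotone operator which is not of type (D), and
  a counterexample to the sum theorem.
  \\
  \\
  2020 Mathematics Subject Classification: 47H05, 46B10, 49J52, 47N10.
  \\
  \\
  Key words: Convex function, maximal monotone operator,
  Br\o nsted-Rockafellar property, reflexivity.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space with dual $X^*$ and bidual
$X^{**}\supset X$, and
\[
\inner{x}{x^*}=x^*(x),\qquad \inner{x^*}{x^{**}}=x^{**}(x^*).
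\]
We identify an operator $T:X\tos X^*$ with its graph. For $\eps\geq0$, the
\emph{enlargement} $T^\eps$ consists of the pairs $(x,x^*)$ such that
\[
\inner{x-y}{x^*-y^*}\geq-\eps,\qquad\forall (y,y^*)\in T.
\]
Thus $T$ is \emph{monotone} when $T\subset T^0$ and \emph{maximal
monotone} when $T=T^0$. A lower semicontinuous convex function
$h:X\times X^*\to\BR$ \emph{represents} $T$ if
$h(x,x^*)\geq\inner{x}{x^*}$ everywhere, with equality exactly on $T$.
Such representations go back to Fitzpatrick.

\begin{theorem}[\cite{Fitz}]\label{th:fitz}
  If $T$ is maximal monotone, then
  \[
  \varphi_T(x,x^*)=\inner{x}{x^*}-\inf_{(y,y^*)\in T}\inner{x-y}{x^*-y^*}
  \]
  is the smallest function which represents $T$.
\end{theorem}

Burachik and Svaiter~\cite{BS02} showed that any $h$ representing a
maximal monotone operator satisfies
\begin{equation}\label{eq:bs}
  h(x,x^*)\geq\inner{x}{x^*},\quad h^*(x^*,x)\geq\inner{x}{x^*},
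  \qquad\forall (x,x^*)\in X\times X^*,
\end{equation}
and they later obtained a converse.

\begin{theorem}[{\cite[Theorem 3.1]{BS03}}]\label{th:bs}
  If $X$ is reflexive, every proper lower semicontinuous convex $h$
  satisfying \eqref{eq:bs} represents a maximal monotone operator.
\end{theorem}

Marques Alves and Svaiter removed reflexivity by imposing the second
inequality on the whole bidual:
\begin{equation}\label{eq:ms}
  \begin{array}{ll}
    h(x,x^*)\geq\inner{x}{x^*}, &\forall (x,x^*)\in X\times X^*,\\[.2em]
    h^*(x^*,x^{**})\geq\inner{x^*}{x^{**}},
    &\forall (x^*,x^{**})\in X^*\times X^{**}.
  \end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{MS08}}]\label{th:ms}
  A proper lower semicontinuous convex $h$ satisfying \eqref{eq:ms}
  represents a maximal monotone operator $T$. This operator equals
  $\{(x,x^*)\;|\;h^*(x^*,x)=\inner{x}{x^*}\}$, and $\varphi_T$ satisfies
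  \eqref{eq:ms}. Moreover, $T$ has the \emph{strict
  Br\o nsted-Rockafellar property}: whenever $x^*\in T^\eps(x)$,
  $\eta>\eps$ and $\lambda>0$, some $(\bar x,\bar x^*)\in T$ satisfies
  $\norm{\bar x-x}<\lambda$ and $\norm{\bar x^*-x^*}<\eta/\lambda$.
\end{theorem}

The operators produced by Theorem~\ref{th:ms} are now well understood.
By~\cite{MS09} they are the maximal monotone operators of type (NI), that
is, those for which $\inf_{(y,y^*)\in T}\inner{x^*-y^*}{x^{**}-y}\leq0$ on
$X^*\times X^{**}$. By~\cite{MS10} this class is Gossez's type (D).
Calculus rules and distance estimates for it can be found
in~\cite{VZ,YangH}. Beyond this class, \eqref{eq:bs} is known to make
$\{(x,x^*)\;|\;h^*(x^*,x)=\inner{x}{x^*}\}$ maximal monotone when the cone
generated by the projection on $X$ of the domain of $h$ is a closed
subspace~\cite[Theorem 3.1]{MScq}.

Whether \eqref{eq:bs} alone suffices was asked in~\cite{MS08}. The
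question is of interest when $T$ is defined through $h^*$, or when $h$ is
weak$\times$weak-star lower semicontinuous. (Otherwise the indicator
function of $\{0\}\times\ker x^{**}$, with $x^{**}\notin X$, is a
counterexample.) The known negative results concern particular spaces.
Operators not of type (D) exist on spaces containing $\ell^1$, $c_0$, the
James space or its dual~\cite{Gossez,BuenoS,BBWY}, and it was suggested
in~\cite{BBWY} that they exist on all non-reflexive spaces; see
also~\cite{Borwein}. Recently Yang~\cite{Yang} disproved Rockafellar's sum
conjecture on spaces having $c_0$ or $\ell^1$ as a subspace or as a
quotient, and obtained a reflexivity criterion for Banach lattices and for
spaces with an unconditional basis. Through partial inf-convolution, these
examples also show that \eqref{eq:bs} is insufficient on those spaces.
Bo\c{t}~\cite{Bot} simplified the example on $c_0$ and pointed out that
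its domain has a non-convex closure.

In this paper we find the exact place, between \eqref{eq:ms} and
\eqref{eq:bs}, where each conclusion of Theorem~\ref{th:ms} is lost. Call
$\omega:[0,\infty)\to[0,\infty]$ a \emph{gauge} if it is nondecreasing and
$\omega(0)=0$, and consider the condition
\begin{equation}\label{eq:H}\tag{$H_\omega$}
  \begin{array}{l}
    h(x,x^*)\geq\inner{x}{x^*},\\[.2em]
    h^*(x^*,x^{**})\geq\inner{x^*}{x^{**}}-\omega\big(\dist(x^{**},X)\big),
  \end{array}
\end{equation}
for all $x\in X$, $x^*\in X^*$, $x^{**}\in X^{**}$. The gauge $\omega=0$
gives \eqref{eq:ms}, and the gauge equal to $\infty$ on $(0,\infty)$ gives
\eqref{eq:bs}. Put
\begin{equation}\label{eq:kappa}
  \kappa(r)=\inf_{0<s\leq r}\frac{\omega(s)}{s^2},\qquad
  \Omega(\lambda)=\int_0^\lambda\kappa(r)\,dr .
\end{equation}
We prove (Theorems~\ref{th:main} and~\ref{th:sharp}) that, in \emph{every}
non-reflexive Banach space,
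\begin{itemize}
\item \eqref{eq:H} guarantees maximality if and only if
  $\Omega(1)<\infty$;
\item it guarantees also the strict Br\o nsted-Rockafellar property if and
  only if $\liminf_{s\downarrow0}\omega(s)/s^2=0$.
\end{itemize}
For instance, maximality holds if, near $0$, $\omega(s)=Cs^p$ or
$\omega(s)=Cs/|\log s|^{p}$ with $p>1$, and in both cases it fails for
$p=1$. Whenever $\Omega(1)<\infty$ we obtain a Br\o nsted-Rockafellar
estimate with a correction term, and for $\omega=0$ we recover
Theorem~\ref{th:ms}. As a by-product, reflexivity is characterized among
all Banach spaces by the sum theorem, by the convexity of closures of
domains, and by the absence of operators not of type (D)
(Corollary~\ref{cr:refl}).

Section~\ref{sec:basic} fixes the notation and collects the classical
tools. Section~\ref{sec:prel} contains the estimates and the construction
on which the proofs rest. The main results are stated and proved in
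Section~\ref{sec:main}.

\section{Basic Results and Notation}\label{sec:basic}

We write $\BR=[-\infty,\infty]$. The conjugate of a function $f$ on a
Banach space is $f^*(v^*)=\sup_v\{\inner{v}{v^*}-f(v)\}$. The normal cone
to a convex set $K$ at $y\in K$ is
$N_K(y)=\{n^*\;|\;\inner{x-y}{n^*}\leq0,\ \forall x\in K\}$.

Let $Z=X\times X^*$, regarded as a subspace of $X^{**}\times X^*$, and let
$\pi(x^{**},x^*)=\inner{x^*}{x^{**}}$. Since $\pi$ is a quadratic form,
\begin{equation}\label{eq:quad}
  \pi(\theta a+(1-\theta)b)
  =\theta\pi(a)+(1-\theta)\pi(b)-\theta(1-\theta)\pi(a-b).
\end{equation}
For a proper $h:Z\to\BR$ and $\zeta=(x^{**},x^*)$ define
\[
\gamma_h=h-\pi,\qquad \beta_h(\zeta)=\pi(\zeta)-h^*(x^*,x^{**}).
\]
Expanding $\pi(\zeta-w)$ gives
\begin{equation}\label{eq:beta}
  \beta_h(\zeta)=\inf_{w\in Z}\{\pi(\zeta-w)+\gamma_h(w)\}.
\end{equation}
Condition \eqref{eq:H} says that $\gamma_h\geq0$ and
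$\beta_h(\zeta)\leq\omega(\dist(x^{**},X))$.

The function $\kappa$ in \eqref{eq:kappa} is nonincreasing, so
$r\kappa(r)\leq\Omega(r)$. If $\Omega(1)<\infty$, then $\kappa$ and
$\Omega$ are finite on $(0,\infty)$ and $\Omega(\lambda)\to0$ as
$\lambda\downarrow0$.

The following inequality is well known; see~\cite{BS99} for its version
for enlargements.

\begin{lemma}\label{lm:sqrt}
  If $h$ is convex, $\gamma_h\geq0$ and $h$ is finite at $z,w\in Z$, then
  \[
  \pi(z-w)\geq-\left(\sqrt{\gamma_h(z)}+\sqrt{\gamma_h(w)}\right)^2 .
  \]
\end{lemma}
\begin{proof}
  By convexity and \eqref{eq:quad}, for $0<\theta<1$,
  \[
  0\leq\gamma_h(\theta z+(1-\theta)w)\leq
  \theta\gamma_h(z)+(1-\theta)\gamma_h(w)+\theta(1-\theta)\pi(z-w).
  \]
  Divide by $\theta(1-\theta)$ and take the infimum over $\theta$.
\end{proof}

We shall use three classical theorems: Fenchel duality, the Bishop-Phelps
theorem and James's sequential criterion for reflexivity.

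\begin{theorem}[\cite{Brezis}]\label{th:fenchel}
  Let $f,g$ be proper convex functions on a Banach space, with $g$ finite
  and continuous at some point where $f$ is finite. Then
  $\inf(f+g)=\max_{v^*}\{-f^*(v^*)-g^*(-v^*)\}$.
\end{theorem}

\begin{theorem}[\cite{BP}]\label{th:bp}
  The functionals attaining their supremum on a given nonempty bounded
  closed convex subset of $X$ are norm dense in $X^*$.
\end{theorem}

\begin{theorem}[\cite{James}]\label{th:james}
  If $X$ is not reflexive and $0<\theta<1$, there are sequences $(x_m)$
  and $(x_n^*)$ in the unit balls of $X$ and $X^*$ such that
  $\inner{x_m}{x_n^*}=\theta$ for $n\leq m$ and $\inner{x_m}{x_n^*}=0$ for
  $n>m$.
\end{theorem}

\section{Preliminary Results}\label{sec:prel}

We first derive the estimates which lead to maximality. As in~\cite{MS08},
Fenchel duality is used to reduce $h-\pi$, and this step is iterated. Here
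the penalty is chosen so that $h^*$ is evaluated only near $X^*\times X$.

Up to and including Corollary~\ref{cr:test}, $\omega$ is a gauge and $h$
is a proper convex function satisfying \eqref{eq:H}. We write
$\gamma=\gamma_h$ and $\beta=\beta_h$. Let $D$ be the closure of the
projection on $X$ of $\{h<\infty\}$, which is a nonempty convex set, and
let
\[
\Delta(s)=\sup\big\{\max\{\beta(x^{**},x^*),0\}\;\big|\;
x^*\in X^*,\ \dist(x^{**},D)\leq s\big\}.
\]
Since $D\subset X$, we have $\Delta\leq\omega$.

\begin{lemma}\label{lm:step}
  Let $z=(x,x^*)\in D\times X^*$, $s>0$ and $\Delta(s)<\delta<\infty$.
  There is $w=(y,y^*)\in Z$ such that
  \[
  \norm{y-x}\leq s,\qquad \gamma(w)+\pi(w-z)+s\norm{y^*-x^*}<\delta .
  \]
  In particular, $\gamma(w)<\delta$.
\end{lemma}
\begin{proof}
  The function $f=\gamma(z+\cdot)+\pi$ differs from $h(z+\cdot)$ by an
  affine function, so it is proper and convex. By \eqref{eq:beta},
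  $\beta_f=\beta(z+\cdot)$. Let $g(v,v^*)=s\norm{v^*}$ if $\norm v\leq s$,
  and $g(v,v^*)=\infty$ otherwise. Since $x\in D$, $g$ is finite and
  continuous at a point where $f$ is finite. Moreover, $g^*(v^*,v^{**})$
  equals $s\norm{v^*}$ if $\norm{v^{**}}\leq s$, and $\infty$ otherwise.
  For $\norm{v^{**}}\leq s$,
  \begin{align*}
  -f^*(v^*,v^{**})-g^*(-v^*,-v^{**})
  &=\beta(x+v^{**},x^*+v^*)-\inner{v^*}{v^{**}}-s\norm{v^*}\\
  &\leq\Delta(s).
  \end{align*}
  Theorem~\ref{th:fenchel} gives $\inf(f+g)<\delta$, which is the first
  assertion. The second follows because $\pi(w-z)\geq-s\norm{y^*-x^*}$.
\end{proof}

The bound $\Delta\leq\omega$ improves by itself. This explains why
$\kappa$, and not $\omega(s)/s^2$, appears in our results.

\begin{lemma}\label{lm:improve}
  For all $r>0$, $\Delta(r)\leq5r^2\kappa(r)$.
\end{lemma}
\begin{proof}
  We may assume $\kappa(r)<\infty$. Take $\zeta=(x^{**},x^*)$ with
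  $\dist(x^{**},D)\leq r$ and $\beta(\zeta)>0$. Let $0<s\leq r<r'$ and
  $\omega(s)<\delta<\infty$. Put $\theta=s/r'$ and choose $x_1\in D$ with
  $\norm{x^{**}-x_1}\leq r'$. The set $L=\{\gamma<\delta\}$ is nonempty by
  Lemma~\ref{lm:step}. Let $m=\inf_{w\in L}\pi(\zeta-w)$. By
  \eqref{eq:beta}, $\beta(\zeta)\leq m+\delta$, so $m$ is finite.

  Given $w_0\in L$, set
  \[
  \zeta_\theta=\theta\zeta+(1-\theta)w_0,\qquad
  z=\theta(x_1,x^*)+(1-\theta)w_0\in D\times X^*.
  \]
  These points have the same second component $x^*_\theta$, and their
  first components are at distance at most $s$. Lemma~\ref{lm:step},
  applied at $z$, gives $w=(y,y^*)\in L$ with
  \[
  \pi(\zeta_\theta-w)\leq\pi(z-w)+s\norm{x^*_\theta-y^*}<\delta.
  \]
  On the other hand, by \eqref{eq:quad} and Lemma~\ref{lm:sqrt},
  \begin{align*}
    \pi(\zeta_\theta-w)
    &=\theta\pi(\zeta-w)+(1-\theta)\pi(w_0-w)
      -\theta(1-\theta)\pi(\zeta-w_0)\\
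    &\geq\theta m-4(1-\theta)\delta-\theta(1-\theta)\pi(\zeta-w_0).
  \end{align*}
  Letting $\pi(\zeta-w_0)$ tend to $m$, we get
  $\theta^2m\leq(5-4\theta)\delta$. Hence
  $\theta^2\beta(\zeta)\leq(5-4\theta+\theta^2)\delta\leq5\delta$. Now let
  $\delta\downarrow\omega(s)$ and $r'\downarrow r$, and take the infimum
  over $s$.
\end{proof}

\begin{theorem}\label{th:approx}
  Suppose that $h$ is lower semicontinuous and $\Omega(1)<\infty$. If
  $\gamma(x,x^*)<\eta$ and $\lambda>0$, there is $(\bar x,\bar x^*)\in Z$
  such that $\gamma(\bar x,\bar x^*)=0$ and
  \[
  \norm{\bar x-x}<\lambda,\qquad
  \norm{\bar x^*-x^*}<R(\eta,\lambda):=
  \left(\sqrt{\eta/\lambda}+12\sqrt{\Omega(\lambda)}\right)^2 .
  \]
\end{theorem}
\begin{proof}
  Let $\eps=\gamma(x,x^*)$ and fix $\mu\in(0,\lambda)$ with
  $\eps/\mu<\eta/\lambda$. For $\tau>0$ put
  \[
  I=\int_0^\mu(\kappa(r)+\tau)\,dr,\qquad
  a=\sqrt{\eps/\mu}+\sqrt{5I},\qquad b=4\sqrt{5I}.
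  \]
  As $5\sqrt5<12$, we can fix $\tau$ so small that
  $(a+b)^2<R(\eta,\lambda)$. Let $\theta=b/(a+b)$ and define
  \[
  s_0=(1-\theta)\mu,\qquad s_k=2^{-k}\theta\mu\quad(k\geq1),\qquad
  \delta_k=5s_k^2(\kappa(s_k)+\tau)\quad(k\geq0).
  \]
  Then $\sum_{k\geq0}s_k=\mu$, and $\delta_k>\Delta(s_k)$ by
  Lemma~\ref{lm:improve}. Since $\kappa$ is nonincreasing,
  \begin{equation}\label{eq:deltas}
    \delta_0\leq5\mu I,\qquad
    \sum_{k\geq1}\frac{\delta_k}{s_k}
    \leq10\sum_{k\geq1}\int_{s_{k+1}}^{s_k}(\kappa(r)+\tau)\,dr\leq10I.
  \end{equation}

  Put $z_{-1}=(x,x^*)$ and $\delta_{-1}=\eps$. For $k\geq0$, let
  $z_k=(x_k,x_k^*)$ be given by Lemma~\ref{lm:step} applied to $z_{k-1}$,
  $s_k$ and $\delta_k$. Then $\gamma(z_k)<\delta_k$,
  $\norm{x_k-x_{k-1}}\leq s_k$ and, by Lemma~\ref{lm:sqrt},
  \[
  s_k\norm{x_k^*-x_{k-1}^*}
  \leq\delta_k-\gamma(z_k)
   +\left(\sqrt{\delta_{k-1}}+\sqrt{\gamma(z_k)}\right)^2
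  \leq\left(\sqrt{\delta_{k-1}}+\sqrt{\delta_k}\right)^2 .
  \]
  The last term is at most $\mu a^2$ for $k=0$, and at most
  $2\delta_{k-1}+2\delta_k$ for $k\geq1$. Therefore, by \eqref{eq:deltas},
  \begin{align*}
    \sum_{k\geq0}\norm{x_k^*-x_{k-1}^*}
    &\leq\frac{a^2}{1-\theta}+\frac{2\delta_0}{s_1}
      +6\sum_{k\geq1}\frac{\delta_k}{s_k}
    \leq\frac{a^2}{1-\theta}+\frac{20I}{\theta}+60I\\
    &\leq\frac{a^2}{1-\theta}+\frac{b^2}{\theta}=(a+b)^2 .
  \end{align*}
  So $(z_k)$ converges to a point $(\bar x,\bar x^*)$ satisfying both
  estimates. Finally, $\gamma$ is nonnegative and lower semicontinuous and
  $\delta_k\to0$, so $\gamma(\bar x,\bar x^*)=0$.
\end{proof}

\begin{corollary}\label{cr:test}
  Suppose that $h$ is lower semicontinuous and $\Omega(1)<\infty$. There
  is a function $E:(0,\infty)\to(0,\infty)$, with $E(\lambda)\to0$ as
  $\lambda\downarrow0$, having the following property. If $(x,x^*)\in Z$
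  and $\dist(x,D)<\lambda$, then some $(\bar y,\bar y^*)$ with
  $\gamma(\bar y,\bar y^*)=0$ satisfies
  \[
  \norm{\bar y-x}\leq5\lambda,\qquad
  \inner{\bar y-x}{\bar y^*-x^*}+\lambda\norm{\bar y^*-x^*}
  \leq\lambda E(\lambda).
  \]
\end{corollary}
\begin{proof}
  Let $\delta=\Delta(3\lambda)+\lambda^2$, $R=R(\delta,\lambda)$ and
  $E(\lambda)=\delta/\lambda+6R$. By Lemma~\ref{lm:improve},
  $\delta/\lambda\leq15\,\Omega(3\lambda)+\lambda$. So $E$ is finite and
  tends to $0$ with $\lambda$.

  Choose $x_1\in D$ with $\norm{x_1-x}\leq\lambda$. Let $(y,y^*)$ be given
  by Lemma~\ref{lm:step} at $(x_1,x^*)$ with $s=3\lambda$, and put
  $m=\norm{y^*-x^*}$. By Theorem~\ref{th:approx}, $\gamma$ vanishes at
  some $(\bar y,\bar y^*)$ with $\norm{\bar y-y}<\lambda$ and
  $\norm{\bar y^*-y^*}<R$. Then $\norm{\bar y-x}\leq5\lambda$ and
  \begin{align*}
    \inner{\bar y-x}{\bar y^*-x^*}
    &=\inner{y-x_1}{y^*-x^*}+\inner{\bar y-y+x_1-x}{y^*-x^*}\\
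    &\quad+\inner{\bar y-x}{\bar y^*-y^*}\\
    &\leq(\delta-3\lambda m)+2\lambda m+5\lambda R .
  \end{align*}
  Adding $\lambda\norm{\bar y^*-x^*}\leq\lambda m+\lambda R$ ends the
  proof.
\end{proof}

We turn to the construction behind the converse results, and assume for
the rest of this section that $X$ is \emph{not reflexive}.
Theorem~\ref{th:james} with $\theta=1/2$ gives, after rescaling, sequences
$(e_m)_{m\geq1}$ and $(e_n^*)_{n\geq1}$ with
\[
\norm{e_m}\leq4,\qquad\norm{e_n^*}\leq\frac12,\qquad
\inner{e_m}{e_n^*}=\begin{cases}1,&n\leq m,\\0,&n>m.\end{cases}
\]
Let $K$ be the closed convex hull of $\{e_m\}$ and let $\widetilde K$ be
its weak-star closure in $X^{**}$, so that $\widetilde K\cap X=K$. For
real $u\in[n,n+1]$ put $e_u^*=(n+1-u)e_n^*+(u-n)e_{n+1}^*$. For
$x^{**}\in\widetilde K$, the function
\[
\xi_{x^{**}}:[1,\infty)\to[0,1],\qquad
\xi_{x^{**}}(u)=\inner{e_u^*}{x^{**}},
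\]
is continuous and nonincreasing, and $\xi_{x^{**}}(1)=1$. We claim that
\begin{equation}\label{eq:rho}
  \rho(x^{**}):=\lim_{u\to\infty}\xi_{x^{**}}(u)
  \leq\min\{1,\dist(x^{**},X)\}.
\end{equation}
Indeed, let $e^*_\infty\in X^*$ be a weak-star cluster point of $(e_n^*)$.
It vanishes at each $e_m$, hence on $\widetilde K$. For $v\in X$ we have
$\inner{e_n^*-e_\infty^*}{x^{**}-v}\leq\norm{x^{**}-v}$, and the left hand
side tends to $\rho(x^{**})$ along a subnet.

In particular, $\xi_x$ decreases from $1$ to $0$ when $x\in K$. So, for
$x\in K$ and $0<\sigma\leq1$, we may define
\[
u_x(\sigma)=\min\{u\geq1\;|\;\xi_x(u)\leq\sigma\}.
\]
The function $u_x$ is nonincreasing and $\xi_x(u_x(\sigma))=\sigma$. For
$0<r\leq1$ define $A_r:K\to X^*$ by
\begin{equation}\label{eq:A}
  \inner{v}{A_rx}=-\int_0^r\inner{v}{e^*_{u_x(\sigma)}}\,d\sigma,
  \qquad v\in X.
\end{equation}
The integrand is measurable and bounded by $\norm v/2$. On the simplex of
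$\ell^1$, the map $A_1$ is a variant of Gossez's operator~\cite{Gossez}.
The nonlinear truncations $A_r$ reproduce its behavior at every scale,
using a single pair of sequences.

\begin{lemma}\label{lm:A}
  Let $0<r\leq1$ and $x,y\in K$.
  \begin{enumerate}
  \item $\inner{x}{A_rx}=-r^2/2$ and $\inner{x-y}{A_rx}\geq-r^2/2$.
  \item $\inner{x-y}{A_rx-A_ry}\geq0$.
  \item If $y_n=x+(e_n-x)/n$, then
    $\limsup_n\inner{e_n-x}{A_ry_n}\leq-r/2$.
  \item If a net $(y_\alpha)$ in $K$ converges weak-star to $x^{**}$, then
    \[
    \limsup_\alpha\,\inner{A_ry_\alpha}{y_\alpha-x^{**}}
    \leq\rho(x^{**})^2/2 .
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:A}, $-\inner{y}{A_rx}=\int_0^r\xi_y(u_x(\sigma))\,d\sigma$.
  This is nonnegative, and equals $r^2/2$ when $y=x$. Item 1 follows.

  For item 2 we use the area argument behind Young's inequality. Let
  $(\sigma,\tau)\in(0,r]^2$. If $u_x(\sigma)\leq u_y(\tau)$, then
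  $\tau\leq\xi_y(u_x(\sigma))$. Otherwise $\sigma\leq\xi_x(u_y(\tau))$.
  The two regions defined by these inequalities cover the square, so
  \[
  -\inner{y}{A_rx}-\inner{x}{A_ry}
  =\int_0^r\xi_y(u_x(\sigma))\,d\sigma+\int_0^r\xi_x(u_y(\tau))\,d\tau
  \geq r^2 .
  \]
  It remains to add $\inner{x}{A_rx}+\inner{y}{A_ry}=-r^2$.

  For item 3, let $t_n=\xi_{y_n}(n)\leq\xi_x(n)+1/n$, so that $t_n\to0$.
  If $\sigma\geq t_n$, then $u_{y_n}(\sigma)\leq n$ and
  $\xi_{e_n}(u_{y_n}(\sigma))=1$. Hence $\inner{e_n}{A_ry_n}\leq t_n-r$.
  For $n\geq2$ we obtain
  \begin{equation}\label{eq:yn}
    \inner{e_n-x}{A_ry_n}=\frac n{n-1}\inner{e_n-y_n}{A_ry_n}
    \leq\frac n{n-1}\Big(t_n-r+\frac{r^2}2\Big),
  \end{equation}
  and $r^2/2-r\leq-r/2$.

  For item 4, write $\rho=\rho(x^{**})$ and note that
  \[
  \inner{A_ry_\alpha}{y_\alpha-x^{**}}
  =\int_0^r\big(\xi_{x^{**}}(u_{y_\alpha}(\sigma))-\sigma\big)\,d\sigma .
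  \]
  Given $\tau>0$, choose an integer $N$ with
  $\xi_{x^{**}}(N)\leq\rho+\tau$. Eventually
  $|\xi_{y_\alpha}-\xi_{x^{**}}|\leq\tau$ at $1,\dots,N$, hence on
  $[1,N]$. Then the integrand is at most $\tau$ where
  $u_{y_\alpha}(\sigma)\leq N$, and at most $\rho+\tau-\sigma$ elsewhere.
  So the integral is at most $\rho^2/2+\tau$.
\end{proof}

We now superpose these maps. The aim is a family of monotone sets which
approach one another but have no limit. This obstruction is the one used
in~\cite{Yang,Bot}, where it is realized in $c_0$ with infinitely many
independent linear blocks. For $j\geq0$ let $r_j=2^{-j}$, and let
$c_j\geq0$ satisfy $\sum_jc_jr_j^2<\infty$. For $k\geq0$ define
\begin{equation}\label{eq:S}
  \begin{gathered}
  B_k=\sum_{j\leq k}c_jA_{r_j},\qquad
  \eps_k=\frac12\sum_{j>k}c_jr_j^2,\\
  S_k=\{(y,B_ky+n^*)\;|\;y\in K,\ n^*\in N_K(y)\}.
  \end{gathered}
\end{equation}

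\begin{proposition}\label{pr:S}
  The sets $S_k$ have the following properties.
  \begin{enumerate}
  \item If $z\in S_l$ and $w\in S_k$, then
    $\pi(z-w)\geq-|\eps_k-\eps_l|$.
  \item For every $\zeta=(x^{**},x^*)$,
    \[
    \inf_{w\in S_k}\pi(\zeta-w)
    \leq\frac12\min\{1,\dist(x^{**},X)\}^2\sum_{j\leq k}c_j ,
    \]
    and the infimum is $-\infty$ if $x^{**}\notin\widetilde K$.
  \item If $z=(x,x^*)\in Z$ and $16\norm{x^*}<\sum_jc_jr_j\leq\infty$,
    then
    \[
    \limsup_{k\to\infty}\ \inf_{w\in S_k}\pi(z-w)<0 .
    \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  For item 1, let $k\leq l$ and let $x,y$ be the first components of
  $z,w$. Since $N_K$ and $B_k$ are monotone, Lemma~\ref{lm:A}(1) gives
  \[
  \pi(z-w)\geq\sum_{k<j\leq l}c_j\inner{x-y}{A_{r_j}x}
  \geq-(\eps_k-\eps_l).
  \]

  For item 2, suppose first that $x^{**}\in\widetilde K$. Take a net
  $(y_\alpha)$ in $K$ converging weak-star to $x^{**}$. Then
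  \[
  \pi\big(\zeta-(y_\alpha,B_ky_\alpha)\big)
  =\inner{x^*}{x^{**}-y_\alpha}+\inner{B_ky_\alpha}{y_\alpha-x^{**}},
  \]
  and the bound follows from Lemma~\ref{lm:A}(4) and \eqref{eq:rho}. If
  $x^{**}\notin\widetilde K$, some $n^*\in X^*$ satisfies
  $\inner{n^*}{x^{**}}>\sup_Kn^*$. This condition is open in $n^*$,
  because $K$ is bounded. By Theorem~\ref{th:bp} we may thus assume that
  $n^*\in N_K(y)$ for some $y\in K$. Then
  $\pi(\zeta-(y,B_ky+tn^*))\to-\infty$ as $t\to\infty$.

  In item 3 we may assume $x\in K$, by item 2. Choose $l$ such that
  $\frac12\sum_{j\leq l}c_jr_j>2\eps_l+8\norm{x^*}$, and let $y_n$ be as
  in Lemma~\ref{lm:A}(3). The equality in \eqref{eq:yn} and
  Lemma~\ref{lm:A}(1) give $\inner{e_n-x}{A_ry_n}\leq r^2$ for $n\geq2$.
  Hence, for $k\geq l$,
  \begin{align*}
  n\,\pi\big(z-(y_n,B_ky_n)\big)&=\inner{e_n-x}{B_ky_n-x^*}\\
  &\leq\inner{e_n-x}{B_ly_n}+2\eps_l+8\norm{x^*}.
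  \end{align*}
  The last expression does not depend on $k$, and by
  Lemma~\ref{lm:A}(3) it is negative for some $n\geq2$.
\end{proof}

The last lemma fits the coefficients to a given gauge.

\begin{lemma}\label{lm:coef}
  If $\omega$ is a gauge with $\Omega(1)=\infty$, there are $c_j\geq0$
  such that $\sum_jc_jr_j^2<\infty$, $\sum_jc_jr_j=\infty$ and
  \[
  \frac12\sum_jc_j\min\{d,r_j\}^2\leq\omega(d),\qquad\forall d\geq0 .
  \]
\end{lemma}
\begin{proof}
  If $\omega(0+)>0$, take $c_j=c/r_j$ with $0<c<\omega(0+)$. Otherwise,
  the function $\phi(t)=\inf_{s>0}\omega(s)(1+t/s^2)$ is finite, concave
  and nondecreasing on $[0,\infty)$, with $\phi(0)=\phi(0+)=0$. Moreover,
  \[
  r^2\kappa(r)\leq\phi(r^2)\leq2\omega(r),\qquad r>0.
  \]
  For the upper bound take $s=r$. For the lower bound, use
  $\omega(s)/s^2\geq\kappa(r)$ if $s\leq r$, and
  $\omega(s)\geq\omega(r)\geq r^2\kappa(r)$ if $s>r$.

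  Let $\ell$ agree with $\phi$ at $0$ and at each $r_j^2$, be affine on
  each $[r_{j+1}^2,r_j^2]$ and be constant on $[1,\infty)$. Then
  $\ell\leq\phi$, and the slopes $m_j$ of $\ell$ on $[r_{j+1}^2,r_j^2]$
  satisfy $0\leq m_0\leq m_1\leq\cdots$. Put $c_0=m_0$ and
  $c_j=m_j-m_{j-1}$ for $j\geq1$. Integrating $\ell'$ from $0$ gives
  $\ell(t)=\sum_jc_j\min\{t,r_j^2\}$. Thus
  $\sum_jc_jr_j^2=\phi(1)<\infty$, and the required inequality is
  $\ell(d^2)\leq2\omega(d)$. Finally,
  \[
  \infty=\Omega(1)\leq\sum_kr_k\kappa(r_k)
  \leq\sum_k\frac{\ell(r_k^2)}{r_k}
  =\sum_jc_j\Big(\sum_{k\geq j}r_k+\sum_{k<j}\frac{r_j^2}{r_k}\Big)
  \leq3\sum_jc_jr_j .\qedhere
  \]
\end{proof}

\section{Main Results}\label{sec:main}

We begin with the extension of Theorem~\ref{th:ms}, which holds in any
real Banach space.

\begin{theorem}\label{th:main}
  Let $\omega$ be a gauge with $\Omega(1)<\infty$. Suppose that
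  $h:X\times X^*\to\BR$ is a proper lower semicontinuous convex function
  satisfying \eqref{eq:H}, and let
  \[
  T=\{(x,x^*)\in X\times X^*\;|\;h(x,x^*)=\inner{x}{x^*}\}.
  \]
  Then
  \begin{enumerate}
  \item $T$ is maximal monotone.
  \item $T=\{(x,x^*)\in X\times X^*\;|\;h^*(x^*,x)=\inner{x}{x^*}\}$.
  \item $\varphi_T$ satisfies \eqref{eq:H}.
  \item If $x^*\in T^\eps(x)$, $\eta>\eps$ and $\lambda>0$, there is
    $(\bar x,\bar x^*)\in T$ with
    \[
    \norm{\bar x-x}<\lambda,\qquad
    \norm{\bar x^*-x^*}<
    \left(\sqrt{\eta/\lambda}+12\sqrt{\Omega(\lambda)}\right)^2 .
    \]
  \item If $\liminf_{s\downarrow0}\omega(s)/s^2=0$, then $T$ has the
    strict Br\o nsted-Rockafellar property and $h$ satisfies
    \eqref{eq:ms}.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The set $T=\{\gamma_h\leq0\}$ is closed, and it is monotone by
  Lemma~\ref{lm:sqrt}. Take $(x,x^*)\in T^0$, and let $D$ and $E$ be as in
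  Corollary~\ref{cr:test}.

  Suppose that $x\notin D$. Choose $n^*\in X^*$ with
  $\inner{x-y}{n^*}\geq1$ for all $y\in D$, and fix $\lambda>\dist(x,D)$.
  For each $t>0$, Corollary~\ref{cr:test} applied to $(x,x^*+tn^*)$ gives
  $(\bar y,\bar y^*)\in T$ with
  \[
  \lambda E(\lambda)\geq
  \inner{\bar y-x}{\bar y^*-x^*}+t\inner{x-\bar y}{n^*}\geq t .
  \]
  This is impossible for large $t$, so $x\in D$. The corollary now applies
  to $(x,x^*)$ for every $\lambda>0$. As $(x,x^*)\in T^0$, it gives
  $(\bar y,\bar y^*)\in T$ with $\norm{\bar y-x}\leq5\lambda$ and
  $\norm{\bar y^*-x^*}\leq E(\lambda)$. Letting $\lambda\downarrow0$ we
  get $(x,x^*)\in T$, which proves item 1.

  If $z\in T$, Lemma~\ref{lm:sqrt} gives $\pi(z-w)+\gamma_h(w)\geq0$ for
  all $w\in Z$, with equality at $w=z$. So $\beta_h(z)=0$ by
  \eqref{eq:beta}. Conversely, if $z\in Z$ and $\beta_h(z)=0$, then
  \eqref{eq:beta} shows that $z\in T^0=T$. This proves item 2.

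  By Theorem~\ref{th:fitz}, $\pi\leq\varphi_T\leq h$. Hence
  $\varphi_T^*\geq h^*$, and item 3 follows. In item 4 we have
  $\gamma_{\varphi_T}(x,x^*)\leq\eps<\eta$, so it suffices to apply
  Theorem~\ref{th:approx} to $\varphi_T$. In item 5, $\kappa$ and $\Omega$
  vanish identically, and the assertions follow from item 4 and
  Lemma~\ref{lm:improve}.
\end{proof}

As in~\cite[Corollary 4.4]{MS08}, lower semicontinuity can be dropped if
$T$ is defined by the formula in item 2: one passes to the closure of $h$,
which still satisfies \eqref{eq:H} and has the same conjugate.

Neither assumption on $\omega$ in Theorem~\ref{th:main} can be weakened in
any non-reflexive space.

\begin{theorem}\label{th:sharp}
  Let $X$ be non-reflexive and let $\omega$ be a gauge.
  \begin{enumerate}
  \item If $\Omega(1)=\infty$, there is a proper convex function $h$,
    lower semicontinuous in the weak$\times$weak-star topology, which
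    satisfies \eqref{eq:H} and
    \[
    h^*(x^*,x)\geq h(x,x^*)>\inner{x}{x^*},
    \qquad\forall (x,x^*)\in X\times X^*.
    \]
    Thus both sets in Theorem~\ref{th:main}(2) are empty.
  \item If $\liminf_{s\downarrow0}\omega(s)/s^2>0$, there is a maximal
    monotone $T$, with bounded domain, such that $\varphi_T$ satisfies
    \eqref{eq:H} and $T$ does not have the strict Br\o nsted-Rockafellar
    property.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For item 1, take $(c_j)$ from Lemma~\ref{lm:coef} and, with the notation
  \eqref{eq:S}, define
  \[
  h(z)=\sup_{k\geq0}\ \sup_{w\in S_k}\{\pi(z)-\pi(z-w)-\eps_k\}.
  \]
  This is a supremum of weak$\times$weak-star continuous affine functions
  of $z$. Since $\sum_jc_jr_j=\infty$ and $\eps_k\to0$,
  Proposition~\ref{pr:S}(3) gives $\gamma_h>0$ everywhere. By
  Proposition~\ref{pr:S}(1), $\gamma_h\leq\eps_l$ on $S_l$. So $h$ is
  proper and, by \eqref{eq:beta},
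  \begin{equation}\label{eq:beta.h}
    \beta_h(\zeta)\leq\inf_{k\geq0}\ \inf_{w\in S_k}
    \{\pi(\zeta-w)+\eps_k\}.
  \end{equation}
  For $\zeta=(x,x^*)\in Z$ the right hand side is $-\gamma_h(\zeta)$, that
  is, $h^*(x^*,x)\geq h(x,x^*)$. Now let $\zeta=(x^{**},x^*)$ with
  $d=\dist(x^{**},X)>0$, and choose $k$ such that
  $r_{k+1}<\min\{1,d\}\leq r_k$. By \eqref{eq:beta.h} and
  Proposition~\ref{pr:S}(2),
  \[
  \beta_h(\zeta)\leq\frac12\min\{1,d\}^2\sum_{j\leq k}c_j+\eps_k
  =\frac12\sum_jc_j\min\{d,r_j\}^2\leq\omega(d).
  \]
  Hence \eqref{eq:H} holds.

  In item 2 we have $\kappa(1)>0$. Fix a real number $c$ with
  $0<c\leq\kappa(1)$, so that $c\min\{1,d\}^2\leq\omega(d)$ for all
  $d\geq0$. Take $c_0=c$ and $c_j=0$ for $j\geq1$. Then all the sets $S_k$
  coincide with the monotone set $S_0$. Let $T$ be a maximal monotone
  extension of $S_0$. Since $\gamma_{\varphi_T}$ is nonnegative and
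  vanishes on $S_0$, \eqref{eq:beta} and Proposition~\ref{pr:S}(2) show
  that $\varphi_T$ satisfies \eqref{eq:H}.

  Let $(x,x^*)\in T$. By items 2 and 3 of Proposition~\ref{pr:S}, $x\in K$
  and $\norm{x^*}\geq c/16$. With $y=(x+e_1)/2$, monotonicity of $T$ and
  Lemma~\ref{lm:A}(1) give
  \[
  \inner{x-e_1}{x^*}=2\inner{x-y}{x^*}\geq2c\inner{x-y}{A_1y}
  =2c\inner{y-e_1}{A_1y}\geq-c .
  \]
  Thus $0\in T^c(e_1)$. The strict Br\o nsted-Rockafellar property, with
  $\eta=2c$ and $\lambda=32$, would give $(\bar x,\bar x^*)\in T$ with
  $\norm{\bar x^*}<c/16$, a contradiction.
\end{proof}

Take $\omega(s)=s^2$ in item 2. We obtain, in every non-reflexive space,
an operator which is covered by Theorem~\ref{th:main} and not by
Theorem~\ref{th:ms}. The domain condition of~\cite{MScq} fails for its
Fitzpatrick function as well, even after a translation. Indeed, the domain
of $\varphi_T$ projects onto $K$. If the cone generated by $K-x_0$ were a
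subspace, then $x_0\in K$ and each $\xi_x$, $x\in K$, would be bounded by
a multiple of $\xi_{x_0}$. But $(\xi_x(n))_n$ can be any sequence
decreasing from $1$ to $0$.

We end with the characterizations of reflexivity. That reflexivity implies
the other properties is known; our contribution is the converse
implications in an arbitrary Banach space.

\begin{corollary}\label{cr:refl}
  For a real Banach space $X$, the following are equivalent.
  \begin{enumerate}
  \item $X$ is reflexive.
  \item Every proper convex, weak$\times$weak-star lower semicontinuous
    $h$ satisfying \eqref{eq:bs} represents a maximal monotone operator.
  \item Every minimal element of the family of proper convex functions
    $h\geq\pi$ on $X\times X^*$ is $\varphi_T$ for some maximal monotone
    $T$.
  \item Every maximal monotone operator on $X$ is of type (D).
  \item Every maximal monotone operator on $X$ has the strict
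    Br\o nsted-Rockafellar property.
  \item The domain of every maximal monotone operator on $X$ has a convex
    closure.
  \item If $T_1,T_2$ are maximal monotone on $X$ and the domain of $T_1$
    meets the interior of the domain of $T_2$, then $T_1+T_2$ is maximal
    monotone.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Item 1 implies item 2 by Theorem~\ref{th:bs}, item 3
  by~\cite[Theorem 5]{MLS} and item 7 by~\cite{Rock}. It implies item 4
  because, when $X^{**}=X$, type (NI) is just the inequality
  $\varphi_T\geq\pi$. Item 4 implies item 5 by~\cite{MS09,MS10} and
  Theorem~\ref{th:ms}. Item 5 implies item 6, since it makes the domain of
  $T$ dense in the projection on $X$ of the convex set
  $\{\varphi_T<\infty\}$. It remains to show that items 2, 3, 6 and 7 fail
  when $X$ is not reflexive.

  Let $h$ be given by Theorem~\ref{th:sharp}(1) with $\omega(s)=s$. It
  violates item 2. By~\cite[Theorem 5]{MLS}, every member of the family in
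  item 3 majorizes a minimal one. So item 3 would give $h\geq\varphi_T$
  for some maximal monotone $T$. For $z\in T$ we would have
  $\gamma_h(w)\geq-\pi(z-w)$ for all $w$, that is, $\beta_h(z)\geq0$. But
  $\beta_h<0$ on $Z$.

  For items 6 and 7 we use the scalar coupling of~\cite{Bot} and the
  rank-one perturbation of~\cite{Yang}. Write $X=Y\times\R$, where $Y$ is
  a closed hyperplane, which is not reflexive. Points of $X\times X^*$
  become triples $(z,t,t^*)$ with $z\in Y\times Y^*$, and the duality
  product becomes $\pi(z)+tt^*$. Construct the sets \eqref{eq:S} in $Y$
  with $c_j=2^j$, so that $\sum_jc_jr_j=\infty$ and $\eps_k=2^{-k-1}$. Put
  $\tau_k=\sum_{j\geq k}\sqrt{\eps_j}$ and
  \[
  G=\big\{\big(w,\,\iota(1+\tau_k),\,\iota\tau_k\big)\;\big|\;
  k\geq0,\ w\in S_k,\ \iota=\pm1\big\}.
  \]
  For two points of $G$ with indices $k$ and $l$, the scalar components
  contribute at least $(\tau_k-\tau_l)^2\geq|\eps_k-\eps_l|$ to the
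  duality product of their difference. So $G$ is monotone, by
  Proposition~\ref{pr:S}(1). Let $T$ be a maximal monotone extension of
  $G$.

  Suppose that $(z,t,t^*)\in T$ and $|t|\leq1$. Choose $\iota=\pm1$ with
  $(t-\iota)t^*\leq0$. Then, as $k\to\infty$,
  \[
  \inf_{w\in S_k}\pi(z-w)\geq
  -\big(t-\iota(1+\tau_k)\big)(t^*-\iota\tau_k)
  \longrightarrow-(t-\iota)t^*\geq0,
  \]
  contradicting Proposition~\ref{pr:S}(3). Hence $|t|>1$ on $T$. Both
  signs of $t$ occur, so item 6 fails.

  Finally, let $P(y,t)=(0,t)$. This bounded linear map is the gradient of
  $t^2/2$, so it is maximal monotone. Choose $k$ with
  $(1+\tau_k)\tau_k\leq1$, and $w\in S_k$. The point $(w,0,0)$ is the
  midpoint of two points of $G$. By \eqref{eq:quad} with $\theta=1/2$,
  every $(z,t,t^*)\in T$ satisfies
  $\pi(z-w)+tt^*\geq-(1+\tau_k)\tau_k\geq-1$, and therefore
  \[
  \pi(z-w)+t(t^*+t)\geq t^2-1>0 .
  \]
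  So $(w,0,0)$ belongs to $(T+P)^0$ but not to $T+P$, and item 7 fails.
\end{proof}

Item 4 of Theorem~\ref{th:main} also forces the domain to have a convex
closure. So no representative of the last operator $T$ satisfies
\eqref{eq:H} with $\Omega(1)<\infty$. Our condition is thus optimal as a
condition on $\omega$, but it is not necessary for the maximality of an
individual operator.

\end{document}
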